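# Short proofs of Voisin's theorems on Green's higher Abel-Jacobi map

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper concerns the invariant
$$\psi_2^2:\mathrm{CH}_0(S)_{\rm alb}\to J_2^2(S)$$
which Green [4] attached to zero-cycles in the Albanese kernel of a smooth connected complex projective surface $S$. Green conjectured that it is injective. Voisin [8] found a counterexample. She also proved that, when $h^{2,0}(S)\ne0$, the map is nontrivial modulo torsion and has infinite dimensional image. We give short proofs of both results, with no regularity assumption on $S$. The first comes out in a stronger form.

THEOREM 1. *If $\mathrm{CH}_0(S)_{\rm alb}\neq0$, for instance if $h^{2,0}(S)\ne0$, then $\psi_2^2$ is not injective. In fact its kernel is not supported on any curve of $S$.*

The counterexample in [8] is a special $K3$ surface, studied through a construction of Paranjape. Biswas, Dayal, Paranjape and Ravindra [1] gave an easier one, the symmetric square of a curve with simple Jacobian. Both proofs compute $\psi^2_2$ through correspondences on a particular surface. Both also use the following idea of Voisin, which we keep: $\psi_2^2$ can vanish on a real circle in a simple abelian variety, whereas rational equivalence cannot kill the circle without killing the whole variety.

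Our proof needs no special surface, no correspondence, and no computation of an Abel-Jacobi invariant. We only observe that a smooth map to a space of smaller dimension takes some value uncountably often. Noninjectivity for all surfaces with $\mathrm{CH}_0(S)_{\rm alb}\ne0$ was predicted in [8] and, as far as we know, had not been proved. The approach sketched at the end of Section 2 of [8] studies the zero set of a certain map, and depends on two unproved statements about that set. We use a general level set instead, and need neither.

To state the second result, call a zero-cycle *null* if its class lies in $\mathrm{CH}_0(S)_{\rm alb}$ and has torsion image under $\psi_2^2$. For $x\in S^k$, write $[x]=x_1+\dots+x_k$. *Very general* means outside a countable union of locally closed analytic subsets of smaller dimension.

THEOREM 2. *Assume $h^{2,0}(S)\neq0$. For every $k\ge1$ and very general $x\in S^k$, there are only countably many $y\in S^k$ such that $[x]-[y]$ is null. Modulo torsion, $\psi_2^2$ is nontrivial and has infinite dimensional image.*

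As in [8], we reduce this to Mumford's argument [5], by showing that holomorphic two-forms pull back to zero on families of null cycles. In [8] one differentiates the two factors $e$ and $f$ of Green's invariant, identifies the pull-back with $de\wedge df$, and then studies the $\mathbb Q$-linear relations among the real analytic coordinates of $e$ and $f$. Here we translate the vanishing of the invariant, for one cycle at a time, into equations between ordinary integrals. These equations are holomorphic, and Stokes' formula finishes the proof.

Theorem 1 is proved in Section 2. Section 3 contains the form of Stokes' formula that we need, and Theorem 2 is proved in Section 4. No result of [8] or [1] is assumed.

We end the introduction by recalling the definition of $\psi_2^2$. Since $\mathbb R/\mathbb Z\otimes_{\mathbb Z}\mathbb R/\mathbb Z=\mathbb R/\mathbb Q\otimes_{\mathbb Q}\mathbb R/\mathbb Q$, nothing is lost by taking chains, homology, cohomology and tensor products over $\mathbb Q$, and we do so. Let $T\subset H^2(S)$ be the orthogonal of $NS(S)$, so that $T^\vee=H^2(S)_{\rm tr}$. Let $j:C\to S$ be the normalization of a reduced, possibly reducible, curve of $S$, and put
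$$\Lambda_C=\mathrm{Ker}\,(j_*:H_1(C)\to H_1(S)).$$
For regular $S$ this is just $H_1(C)$.

The inverse image $E$ of $T$ in the relative cohomology $H^2(S,C)$ of the map $j$ is an extension of mixed Hodge structures
$$0\to\Lambda_C^\vee\to E\to T\to0 .$$
Its class [2] has the following real description. The Hodge structure $M=\mathrm{Hom}(T,\Lambda_C^\vee)$ has weight $-1$, so $M_{\mathbb C}=M_{\mathbb R}\oplus F^0M$. Hence the affine space of real splittings and that of splittings preserving the Hodge filtration meet transversally in a single point $s$. For $\lambda\in\Lambda_C$, choose a two-chain $\Gamma$ with $\partial\Gamma=j_*\lambda$, viewed as a class in $H_2(S,C)$, and put
$$\epsilon(\Gamma)=\langle s(\cdot),\Gamma\rangle\in T^\vee_{\mathbb R}.$$
Adding two-cycles to $\Gamma$ changes $\epsilon(\Gamma)$ by arbitrary elements of $T^\vee$. The extension class is the resulting linear map
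$$e_C:\Lambda_C\to T^\vee\otimes\mathbb R/\mathbb Q,\qquad \lambda\mapsto\epsilon(\Gamma)\bmod T^\vee .$$
Each theorem uses one standard property of $\epsilon$.

i) *If $C\subset S$ moves in a holomorphic family of smooth curves and $\Gamma$ moves with it, then $\epsilon(\Gamma)$ varies smoothly.* Indeed the Hodge filtration on $E$ varies holomorphically, so $s$ varies smoothly.

ii) *For a holomorphic two-form $\omega$, we have $\epsilon(\Gamma)(\omega)=\int_\Gamma\omega$.* Indeed $F^2\Lambda_C^\vee=0$, so $s(\omega)$ is the only lift of $[\omega]$ to $F^2E$. This lift is the relative class of the form $\omega$, which vanishes on $C$ (cf. [8, Lemma 6]).

Now let $z$ be a zero-cycle in the Albanese kernel. Write $z=j_*Z$ for some $C$, with $Z$ of degree zero on each component of $C$. The Abel-Jacobi image of $Z$ in $J(C)=H_1(C,\mathbb R)/H_1(C,\mathbb Z)$, taken modulo torsion, is an element $f_Z\in\Lambda_C\otimes\mathbb R/\mathbb Q$. Put
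$$e_C\cdot f_Z=(e_C\otimes1)(f_Z)\in T^\vee\otimes\mathbb R/\mathbb Q\otimes\mathbb R/\mathbb Q .$$
The group $J_2^2(S)$ is the quotient of this tensor product by the subgroup generated by the $e_C\cdot f_Z$ for which $j_*Z=0$ as a cycle, and $\psi_2^2(z)$ is the class of $e_C\cdot f_Z$.

By the uniqueness of $s$, adding components to $C$ does not change $e_C\cdot f_Z$. Any finite sum of such products can therefore be computed on one curve, and so
$$\psi_2^2(z)=0\iff z=j_*Z\ \text{ for some }(C,Z)\text{ with }e_C\cdot f_Z=0. \tag{1.1}$$

## 2. The kernel of $\psi_2^2$

For a smooth curve $j:C\hookrightarrow S$, let $A_C\subset J(C)$ be the image of $\Lambda_C\otimes\mathbb R$. It is the identity component of the kernel of $J(C)\to\mathrm{Alb}(S)$, and equals $J(C)$ if $S$ is regular. A nonzero $\lambda\in\Lambda_C$ spans a circle $\{t\lambda:t\in\mathbb R\}\subset A_C$, and by definition
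$$\psi_2^2(j_*(t\lambda))=\text{ class of }\ e_C(\lambda)\otimes t. \tag{2.2}$$
So $\psi_2^2$ cannot distinguish two such circles, even on different curves, if they have the same $e_C(\lambda)$. To see that rational equivalence can, we use three classical facts.

(A) *For a very general member $C$ of a very ample linear system, $A_C$ is simple or zero* (see [3]). Indeed, the homology of an abelian subvariety of $A_C$ is stable under a finite index subgroup of the monodromy group. It is thus stable under a power of each Picard-Lefschetz transvection, hence under the transvection itself. These transvections act irreducibly on $\Lambda_C$ [9, Theorem 3.27].

(B) *Let $D\subset S$ be a curve, and let $Q=\mathrm{CH}_0(S\setminus D)$ be the quotient of $\mathrm{CH}_0(S)$ by the classes supported on $D$. The set of points of $S$ which vanish in $Q$ is a countable union of closed subvarieties, and so is the kernel of $J(C)\to Q$.* Indeed, rational equivalence of effective zero-cycles of given degree is a countable union of closed conditions [5, Lemma 3]. Apply this on $S\times D^n\times D^n$ and on $C^{g(C)}\times D^n\times D^n$ for all $n$, and project to $S$ and to $J(C)$.

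(C) *If $\mathrm{CH}_0(S)$ is supported on a curve, then $\mathrm{CH}_0(S)_{\rm alb}=0$* (Roitman [6], [7]; see [9, §10.1]).

*Proof of Theorem* 1. Suppose that $\mathrm{Ker}\,\psi_2^2$ is supported on a curve $D$. If $\psi_2^2$ is injective, $D$ may be taken empty. We show that $\mathrm{CH}_0(S)_{\rm alb}=0$.

Choose a very ample linear system $|L|$ of dimension $>b_2(S)$ whose smooth members have genus $>q(S)$. Let $B\subset|L|$ be a ball parametrizing smooth curves $j_b:C_b\hookrightarrow S$, and write $A_b=A_{C_b}$. Identify the spaces $\Lambda_{C_b}$ by parallel transport, and fix $\lambda\neq0$ in them.

By i), the map $b\mapsto e_{C_b}(\lambda)$ lifts to a smooth map $B\to T^\vee_{\mathbb R}$. Near a point of maximal rank, this map is in suitable coordinates a linear projection with positive dimensional fibres. By (A), the $b$ for which $A_b$ is not simple form a set of measure zero. Fubini's theorem thus gives an uncountable set $F\subset B$ on which $e_{C_b}(\lambda)$ is constant and $A_b$ is simple.

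Fix a point $0\in F$ and put $Q=\mathrm{CH}_0(S\setminus(D\cup C_0))$. For $b\in F$ and $t\in\mathbb R$, formula (2.2) gives
$$j_{b*}(t\lambda)-j_{0*}(t\lambda)\in\mathrm{Ker}\,\psi_2^2 ,$$
so $j_{b*}(t\lambda)$ vanishes in $Q$. The kernel of $A_b\to Q$ is therefore uncountable. By (B) it contains a curve, and, being a group, it contains a nonzero abelian subvariety. As $A_b$ is simple, $A_b\to Q$ is zero.

It follows that $J(C_b)\to Q$ is zero. For regular $S$ this is the same statement. In general $J(C_b)=A_b+j_b^*\mathrm{Pic}^0(S)$ by the hard Lefschetz theorem, and $j_{b*}j_b^*\mathrm{Pic}^0(S)=L\cdot\mathrm{Pic}^0(S)$ is supported on $C_0$.

Since $C_b$ meets $C_0$, every point of $C_b$ now vanishes in $Q$. This holds for uncountably many curves $C_b$, so by (B) every point of $S$ vanishes in $Q$. Thus $\mathrm{CH}_0(S)$ is supported on $D\cup C_0$, and (C) applies. $\square$

That $h^{2,0}(S)\ne0$ implies $\mathrm{CH}_0(S)_{\rm alb}\ne0$ is Mumford's theorem, and also follows from Theorem 2. So every smooth quartic surface, for example, contradicts Green's conjecture. As $\mathrm{CH}_0(S)_{\rm alb}$ is torsion free [7], injectivity fails with rational coefficients as well.

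## 3. A primitive for the pull-back of a holomorphic two-form

Let $\mathcal C\to W$ be a holomorphic family of smooth compact curves over a ball, with disjoint holomorphic sections $\sigma_1,\dots,\sigma_l$ and a holomorphic map $\phi:\mathcal C\to S$. Choose a $C^\infty$ trivialization $\mathcal C\cong W\times C$ in which each $\sigma_a$ is constant, equal to $c_a\in C$.

Let $\omega$ be a holomorphic two-form on $S$. Integrating $\phi^*\omega$ along a one-chain $\gamma$ of $C$ gives a one-form $\theta_\gamma$ on $W$:
$$\theta_\gamma(\xi)=\int_\gamma\eta_\xi,\qquad \eta_\xi=(\iota_\xi\phi^*\omega)_{|C_w},\quad \xi\in T_{W,w}. \tag{3.3}$$
The formula below also appears in [8, Lemma 8], within an argument attributed there to a suggestion of Griffiths.

LEMMA 1. *The form $\eta_\xi$ is holomorphic on $C_w$, and $\theta_\gamma$ has type $(1,0)$. If $\partial\gamma=\sum n_ac_a$, then*
$$d\theta_\gamma=-\sum_a n_a(\phi\circ\sigma_a)^*\omega. \tag{3.4}$$

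*Proof.* In local holomorphic coordinates $(w_\mu,y)$ on $\mathcal C$, write
$$\phi^*\omega=\sum g_\mu\, dw_\mu\wedge dy+\sum h_{\mu\nu}\,dw_\mu\wedge dw_\nu.$$
Then $\eta_\xi=\sum g_\mu\,dw_\mu(\xi)\,dy$, which proves the first two assertions. Since $\phi^*\omega$ is closed, every two-chain $\Delta$ of $W$ satisfies
$$0=\int_{\partial(\Delta\times\gamma)}\phi^*\omega=\int_{\partial\Delta}\theta_\gamma+\sum_a n_a\int_\Delta(\phi\circ\sigma_a)^*\omega .$$
This is (3.4). $\square$

In particular, let $\lambda$ be a one-cycle of $C$ whose image in $S$, at the centre $0$ of $W$, bounds a chain $\Gamma$. Its image at $w$ bounds $\Gamma_w=\Gamma+\phi_*([0,w]\times\lambda)$. By the lemma, $\theta_\lambda$ is closed and of type $(1,0)$. Hence
$$p(w):=\int_{\Gamma_w}\omega=p(0)+\int_0^w\theta_\lambda\quad\text{is holomorphic, and}\quad dp=\theta_\lambda. \tag{3.5}$$

## 4. The image of $\psi_2^2$

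Fix a nonzero holomorphic two-form $\omega$ on $S$. We first write down the equations satisfied by a null cycle.

LEMMA 2. *Let $z$ be a null cycle. There exist a curve $j:C\to S$, a one-chain $\gamma$ and one-cycles $\lambda_1,\dots,\lambda_r$ on $C$, two-chains $\Gamma_i$ on $S$ with $\partial\Gamma_i=j_*\lambda_i$, and numbers $t_1,\dots,t_r$, such that*

(a) $j_*\partial\gamma=z$;

(b) $\int_{\Gamma_i}\omega=0$ *for all $i$;*

(c) $\int_\gamma\eta=\sum_i t_i\int_{\lambda_i}\eta$ *for every holomorphic one-form $\eta$ on $C$.*

*Proof.* Since $\gamma$ and the $t_i$ can be divided by an integer, we may assume $\psi_2^2(z)=0$. Take $(C,Z)$ as in (1.1), and let the $\lambda_i$ represent a basis of $\mathrm{Ker}\,e_C$. As $e_C(\lambda_i)=0$, we can choose $\Gamma_i$ with $\epsilon(\Gamma_i)=0$. Then ii) gives (b).

Tensor product over $\mathbb Q$ is exact, so
$$f_Z\in\mathrm{Ker}\,(e_C\otimes1)=(\mathrm{Ker}\,e_C)\otimes\mathbb R/\mathbb Q .$$
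Thus $f_Z=\sum\lambda_i\otimes t_i$ with $t_i\in\mathbb R$. This says that a chain $\gamma$ with boundary $Z$ satisfies (c) up to integration over a rational one-cycle. Subtract that cycle from $\gamma$. $\square$

Letting these data move gives the analogue for $\psi_2^2$ of Mumford's theorem on two-forms.

PROPOSITION 1. *Fix integers $m_1,\dots,m_N$. The set of $x\in S^N$ for which $\sum m_\nu x_\nu$ is null is covered by the images of countably many holomorphic maps $(u_1,\dots,u_N):V\to S^N$, where $V$ is a connected complex manifold and*
$$\sum_\nu m_\nu u_\nu^*\omega=0 .$$

*Proof.* By the theory of Hilbert schemes, smooth curves with a map to $S$ and finitely many distinct marked points form countably many algebraic families. Stratifying the bases and covering the strata by balls, we obtain countably many families $\mathcal C\to W$ as in Section 3 which contain them all.

For each family choose, at the centre of $W$, a one-chain $\gamma$ with boundary $\sum n_ac_a$, one-cycles $\lambda_1,\dots,\lambda_r$, and two-chains $\Gamma_i$ bounding their images in $S$. Only the classes in $H_1(C,\{c_a\})$ and $H_2(S,C)$ matter, so there are countably many choices. Transport these chains over $W$ as in Section 3, and put $p_i(w)=\int_{\Gamma_{i,w}}\omega$. Let
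$$X\subset W\times\mathbb C^r\times S^N$$
be the set of $(w,t,x)$ such that (a), (b) and (c) hold on $C_w$, with $z=\sum m_\nu x_\nu$. By Lemma 2, every $x$ for which $z$ is null lies in the projection of one of these sets $X$.

Each $X$ is complex analytic. Indeed, after clearing denominators and moving negative terms across, (a) is an equality in a symmetric power of $S$. Condition (b) is holomorphic by (3.5). Condition (c) can be tested on a holomorphic frame of relative one-forms, and abelian integrals with holomorphically moving endpoints are holomorphic in $w$. So $X$ is a countable union of connected complex manifolds $V$. Let $(u_\nu)$ be the projection $V\to S^N$.

Now pull all forms back to $V$. By (b) and (3.5), we have $\theta_{\lambda_i}=dp_i=0$. Applying (c) to the holomorphic forms $\eta_\xi$ of (3.3), we get
$$\theta_\gamma=\sum_i t_i\,\theta_{\lambda_i}=0 .$$
Hence, by (a) and (3.4),
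$$\sum_\nu m_\nu u_\nu^*\omega=\sum_a n_a(\phi\circ\sigma_a)^*\omega=-d\theta_\gamma=0 .$$
For the first equality, read (a) at a point of $V$ where any two distinct maps among the $u_\nu$ and the $\phi\circ\sigma_a$ take distinct values. It shows that each map has the same total coefficient on both sides. $\square$

*Proof of Theorem* 2. What remains is Mumford's rank argument. The form $\omega_k=\sum_i\mathrm{pr}_i^*\omega$ is nondegenerate on a dense Zariski open subset of $S^k$. By Proposition 1, the pairs $(x,y)$ with $[x]-[y]$ null are covered by countably many holomorphic maps
$$(u,v):V\to S^k\times S^k,\qquad u^*\omega_k=v^*\omega_k .$$
By Sard's theorem for holomorphic maps, a very general $x\in S^k$ is a regular value of every $u$. We may also assume that $\omega_k$ is nondegenerate at $x$.

At a point of $u^{-1}(x)$, the kernel of the form $u^*\omega_k=v^*\omega_k$ is then $\mathrm{Ker}\,du$, which has codimension $2k$. It contains $\mathrm{Ker}\,dv$, which has codimension at most $2k$. So $\mathrm{Ker}\,du=\mathrm{Ker}\,dv$, and $v$ is locally constant on the manifold $u^{-1}(x)$. It therefore takes only countably many values there. This proves the first assertion.

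The fibre of $S^k\to\mathrm{Alb}(S)$ through $x$ has dimension at least $2k-q(S)$. For $2k>q(S)$ it is uncountable, so it contains a point $y$ for which $\psi_2^2([x]-[y])$ is not torsion. Thus $\psi_2^2$ is nontrivial modulo torsion.

Finally, measure the dimension of an image as in [8, Remark 1], by the dimension of the source minus that of a very general fibre. By the first assertion, the map $y\mapsto\psi_2^2([x]-[y])$ modulo torsion, defined on the above Albanese fibre, has countable very general fibres. Its image thus has dimension at least $2k-q(S)$, which is unbounded. $\square$

*Remark* 1. The image is also infinite dimensional in the other usual sense: for no $d$ is it exhausted, modulo torsion, by the classes $\psi_2^2([a]-[b])$ with $a,b\in S^d$.

Suppose it were. Differences of effective cycles of bounded degree exhaust $\mathrm{Alb}(S)$. So, after increasing $d$, for every $k$, every $x\in S^k$ and every $o\in S$, some cycle $[x]-ko-[a]+[b]$ with $a,b\in S^d$ would be null. Apply Proposition 1 to these cycles, on $S^k\times S^{2d+1}$. The resulting maps $u:V\to S^k$ cover $S^k$, so by Sard's theorem some $u^*\omega_k$ has rank $2k$ at some point. But $u^*\omega_k$ is also the pull-back of a two-form on $S^{2d+1}$. Hence $k\le2d+1$ for every $k$, which is absurd.
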